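\documentclass[a4paper,11pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm,enumerate,xspace,hyperref}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Ot}{\widetilde{\mathcal{O}}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\opt}{opt}
\DeclareMathOperator{\vc}{vc}
\DeclareMathOperator{\lp}{lp}
\newcommand{\VC}{\textsc{Vertex Cover}\xspace}
\newcommand{\LPVC}{\textsc{lp-Vertex Cover}\xspace}
\newcommand{\VD}{\textsc{2-CNF Variable Deletion}\xspace}
\newcommand{\ASAT}{\textsc{Almost 2-SAT}\xspace}
\newcommand{\problem}[4]{\begin{quote}#1\\\textbf{Instance:} #2\\
\textbf{Parameter:} #3\\\textbf{Question:} #4\end{quote}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
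\newtheorem{definition}{Definition}
\newtheorem{rrule}{Reduction Rule}
\theoremstyle{remark}
\newtheorem{observation}{Observation}

\title{Vertex Cover Above the Linear Programming Bound:\\
A Subcubic Kernel for a Refined Parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A central result on polynomial-time preprocessing, due to Kratsch and
Wahlstr\"om, states that \ASAT has a randomized kernel with $\Oh(k^6)$
variables. It yields a polynomial kernel for \VC parameterized by the excess
$t$ of the requested cover size over the value of the linear programming
relaxation. In nontrivial instances this parameter is at most the feedback
vertex number, and it can be arbitrarily smaller. We give a randomized kernel
for \VC with $\Ot(t^{5/2})$ vertices and $\Ot(t^{7/2})$ edges, and one for
\ASAT with $\Ot(k^{5/2})$ variables. Both follow from a theorem on cuts: in a
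digraph with $r$ sources and a list of vertex pairs, one can efficiently mark
$\Oh(r^{5/2}\sqrt{\log r})$ vertices which with high probability contain a
minimum set separating a member of each pair from the sources. The proof
relies on the cut having \emph{minimum} size. We show that the corresponding
guarantee for inclusion-\emph{minimal} solutions requires $\Omega(r^3)$
vertices.
\end{abstract}

\section{Introduction}

The \VC problem asks whether a graph $G$ has a set of at most $k$ vertices
that meets every edge. It is the standard example in the theory of data
reduction. A \emph{kernel} for a parameterized problem is a polynomial-time
algorithm that maps each instance to an equivalent one whose size and parameter
are bounded by a function of the original parameter. A \emph{randomized} kernel
may output an inequivalent instance with probability at most $1/10$.

The Nemhauser--Trotter theorem gives a kernel for \VC with $2k$
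vertices~\cite{NT,CKJ}, and there is no kernel of $\Oh(k^{2-\eta})$ bits for
any $\eta>0$ unless NP~$\subseteq$~coNP/poly~\cite{DvM}. A bound in terms of
$k$ says little when the cover is large. Jansen and Bodlaender~\cite{JB}
therefore proposed to use structurally smaller parameters. They obtained a
kernel with $\Oh(|X|^3)$ vertices, where $X$ is a set whose deletion leaves a
forest, and suggested bipartite graphs as the next class to study.

In this paper we work with a parameter that lies below both of these deletion
distances. Let $\vc(G)$ be the vertex cover number of $G$, and let $\lp(G)$ be
the minimum of $\sum_v y_v$ over all $y\ge0$ with $y_u+y_v\ge1$ for every edge
$uv$. If $G-X$ is bipartite then $\vc(G)\le|X|+\lp(G-X)\le|X|+\lp(G)$. Hence
either $k-\lp(G)<|X|$ or the answer is trivially positive. On the other hand, a
bipartite graph has $\vc(G)=\lp(G)$ however large its feedback vertex number.

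\VC is fixed-parameter tractable in $k-\lp(G)$~\cite{LNRRS}. With this
parameter it is equivalent to \ASAT, which asks whether a 2-CNF formula can be
made satisfiable by deleting $k$ clauses~\cite{RRS,KW}. The existence of a
polynomial kernel for these problems was a prominent question until Kratsch
and Wahlstr\"om~\cite{KW} gave a randomized kernel with $\Oh(k^6)$ variables.
Their algorithm builds a cut problem with $r$ sources from an approximate
solution, reduces its constraints to $\Oh(r^2)$ vertex pairs, and then
preserves all minimum cuts between the sources and the members of those pairs.
Running it a second time, with a new approximate solution, gives $\Ot(k^4)$
variables. Here $\Ot$ hides polylogarithmic factors. This plan cannot go below
a cubic bound, because preserving all minimum cuts between sets $S$ and $T$ may
require $\Omega(|S||T|)$ vertices~\cite{KW}.

\medskip\noindent\textbf{Our Results.}
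We present a subcubic kernel, and lower bounds that delimit the method.

\emph{Upper bounds.} The problem under consideration is the following.
\problem{\LPVC}{A graph $G$ and an integer $k\ge\lp(G)$.}{$t:=k-\lp(G)$.}
{Does $G$ have a vertex cover of size at most $k$?}
We prove that \LPVC has a randomized kernel with $\Oh(t^{5/2}\log^{7/4}t)$
vertices and $\Oh(t^{7/2}\log^{9/4}t)$ edges (Corollary~\ref{cor:vc}). Thus the
number of vertices stays below the cubic bound of~\cite{JB} even when the
feedback vertex number is replaced by $t$. We also obtain a kernel for \ASAT
with $\Oh(k^{5/2}\log^{7/4}k)$ variables (Corollary~\ref{cor:asat}).

Both results rest on a marking algorithm for the underlying cut problem
(Theorem~\ref{thm:mark}). It has two main ingredients. First, we split the
region behind an optimal cut into a dense core and a sparse remainder. The core
contains so many members of pairs that a small random sample spans it. In the
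remainder, optimality lets us identify the relevant vertices through their
partners in the pairs, at a cost proportional to the density. Balancing the two
costs gives the exponent $5/2$. Second, we attach to every vertex a tensor
product of two vectors, which describe the paths entering and leaving it. The
outgoing paths are damped by a formal infinitesimal. This allows us to isolate
a single vertex of the cut without a third tensor factor, also in digraphs with
cycles.

\emph{Lower bounds.} Any marking with the guarantee of Theorem~\ref{thm:mark}
needs $\Omega(r^2)$ vertices. If the guarantee is extended from minimum to
inclusion-minimal solutions, then it needs $\Omega(r^3)$ vertices
(Theorem~\ref{thm:lower}).

\medskip\noindent\textbf{Related Work.}
The reduction to a cut problem with pairs, the use of gammoids, and the
reduction to $\Oh(r^2)$ pairs are due to Kratsch and Wahlstr\"om~\cite{KW}. We
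include proofs in the form we need. The reformulation as a search for a flat of
minimum rank is the \textsc{Rank Vertex Cover} problem of Meesum et
al.~\cite{MPSZ}. He, Li and Wahlstr\"om~\cite{HLW} saved the third tensor
factor for ordinary cuts in acyclic digraphs by using a topological order. Our
infinitesimal takes over the role of that order, and the resulting selection of
vertices is an optimal basis of a valuated matroid~\cite{DW}. The dense core is
a member of the principal partition of a matroid, and its treatment follows the
matroid sampling of Karger~\cite{Karger}.

Koana and Kumabe~\cite{KK} recently derandomized the cut-covering lemma
of~\cite{KW}, which gives a deterministic polynomial kernel for \ASAT.
Kratsch~\cite{Kratsch} found a polynomial kernel for \VC above a still stronger
lower bound. For parameterizations by deletion distance see~\cite{HKP,BJS}.

\medskip\noindent\textbf{Organization.}
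Section~\ref{sec:prelim} collects preliminaries. The kernel is developed in
Section~\ref{sec:kernel}, and the lower bounds are proved in
Section~\ref{sec:lower}.

\section{Preliminaries}\label{sec:prelim}

We write $[n]$ for $\{1,\dots,n\}$. A \emph{network} $(D,S,\Pi)$ consists of a
digraph $D$ on a vertex set $V$, a set $S\subseteq V$ of $r\ge2$ \emph{sources}
of in-degree zero, and a family $\Pi$ of \emph{pairs} $\{p,q\}\subseteq V$,
where $p=q$ is allowed. For $Y\subseteq V$ let $R(Y)$ be the set of vertices
reachable from $S\setminus Y$ in $D-Y$. The set $Y$ \emph{separates} $T$ if
$T\cap R(Y)=\emptyset$. It is a \emph{pair cut} if no pair is contained in
$R(Y)$. Note that $Y$ may contain sources.

The \emph{rank} $\rk(T)$ of $T\subseteq V$ is the maximum number of
vertex-disjoint paths from $S$ to $T$. By Menger's theorem it is also the
minimum size of a set separating $T$. It is the rank function of a matroid on
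$V$, the \emph{gammoid} of the network. The \emph{closure} $\cl(T)$ consists of
all $v$ with $\rk(T\cup\{v\})=\rk(T)$, and $F$ is a \emph{flat} if $\cl(F)=F$.
A \emph{representation} over a field $\FF$ assigns vectors $a_v\in\FF^r$ to the
vertices such that $\langle T\rangle:=\operatorname{span}\{a_v:v\in T\}$ has
dimension $\rk(T)$ for every $T$. For a flat $F$ we then have
$a_v\in\langle F\rangle$ if and only if $v\in F$.

\begin{proposition}[\cite{Marx}, see also~\cite{KW}]\label{prop:rep}
There is a randomized algorithm that, given a network and an integer $P$, runs
in time polynomial in $|V|+P$ and with probability at least $1-2^{-P}$ outputs
a representation of the gammoid over a finite field with at least $2^P$
elements.
\end{proposition}

\begin{proposition}[Edmonds, see {\cite[Chapters 41 and 42]{Schrijver}}]
\label{prop:edmonds}
Let $\rho_1,\rho_2$ be the rank functions of two matroids on a set $A$, and let
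$\Delta\ge1$ and $j\ge0$ be integers.
\begin{enumerate}[(i)]
\item If $|A'|\le\Delta\rho_1(A')$ for all $A'\subseteq A$, then $A$ can be
partitioned into $\Delta$ sets that are independent in the first matroid.
\item If $\rho_1(A')+\rho_2(A\setminus A')\ge j$ for all $A'\subseteq A$, then
some set of size $j$ is independent in both matroids.
\end{enumerate}
\end{proposition}

The \emph{boundary} $\partial F$ of $F\subseteq V$ consists of the vertices of
$F$ that are sources or have an in-neighbor outside $F$. It always separates
$F$.

\begin{lemma}\label{lem:flat}
If $F$ is a flat then $|\partial F|=\rk(F)$. Moreover, for every basis $B$ of
$F$ there are $\rk(F)$ vertex-disjoint paths from $\partial F$ to $B$ in
$D[F]$.
\end{lemma}
\begin{proof}
Let $Y$ be a set of size $\rk(F)$ separating $F$. The set $V\setminus R(Y)$
contains $F$ and has rank at most $|Y|$, so it equals $F$. A vertex of $F$ that
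is a source or has an in-neighbor in $R(Y)$ must then belong to $Y$. Hence
$\rk(F)\le|\partial F|\le|Y|=\rk(F)$.

Take $\rk(F)$ disjoint paths from $S$ to $B$. Each meets $\partial F$, and so
each meets it exactly once. From that vertex on the path stays in $F$, since
returning to $F$ would require a second boundary vertex.
\end{proof}

A flat is \emph{covering} if it intersects every pair, and \emph{optimal} if it
has minimum rank among the covering flats. The boundary of a covering flat is a
pair cut. Conversely, if $Y$ is a pair cut then $\cl(V\setminus R(Y))$ is a
covering flat of rank at most $|Y|$. This gives the following.

\begin{observation}\label{obs:flat}
If $F$ is an optimal flat, then $\partial F$ is a minimum pair cut, of size
$\rk(F)$.
\end{observation}

\section{Subcubic Kernel for LP-Vertex Cover}\label{sec:kernel}

It is convenient to develop the kernel for a problem on formulas, and to
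translate it to \VC afterwards. A \emph{formula} $\varphi$ consists of a set of
variables and a set of non-tautological clauses, each with one or two literals.
We also write a unit clause $(a)$ as $(a\vee a)$. For a set $W$ of variables,
$\varphi-W$ arises by deleting $W$ and every clause containing a variable of
$W$. If $\varphi-W$ is satisfiable then $W$ is a \emph{solution}. The minimum
size of a solution is $\opt(\varphi)$.
\problem{\VD}{A formula $\varphi$ and an integer $k\ge0$.}{$k$.}
{Is $\opt(\varphi)\le k$?}

The kernel will find a small set of variables containing a minimum solution.
All other variables can then be removed by resolution.

\begin{lemma}\label{lem:elim}
Let $K$ be a set of variables of $\varphi$ that contains a solution. In
polynomial time one can compute a formula on the variables $K$ whose solutions
are exactly the solutions of $\varphi$ contained in $K$.
\end{lemma}
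\begin{proof}
For a variable $z\notin K$, obtain $\varphi/z$ by replacing the clauses that
contain $z$ or $\neg z$ by their non-tautological resolvents on $z$. These have
at most two literals. None is empty, since the clauses $(z)$ and $(\neg z)$
together would force $z$ into every solution. The operation preserves
satisfiability and unsatisfiability, and $(\varphi/z)-W=(\varphi-W)/z$ whenever
$z\notin W$. Apply it to each $z\notin K$ in turn. The number of clauses
remains at most quadratic in the number of variables.
\end{proof}

The problem is a standard variant of \ASAT, in which we allow repeated clauses.

\begin{lemma}\label{lem:clause}
There are polynomial-time reductions in both directions between \ASAT and \VD
that preserve the optimum. The reduction to \ASAT doubles the number of
variables, and its solutions can be translated back without increasing their
size.
\end{lemma}
\begin{proof}
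Given an instance of \ASAT, replace each clause $e=(a\vee b)$ by $(a\vee y_e)$
and $(\neg y_e\vee b)$ for a new variable $y_e$. Deleting $y_e$ has the same
effect as deleting $e$. Apply Lemma~\ref{lem:elim} with the new variables as
$K$.

Given a formula $\varphi$ on $n$ variables, replace the literals $z$ and
$\neg z$ by new variables $z^+$ and $z^-$, and repeat each resulting clause
$n+1$ times. Add one clause $(\neg z^+\vee\neg z^-)$ for every $z$. A solution
$W$ of $\varphi$ gives an assignment violating $|W|$ clauses, in which $z^+$
and $z^-$ are both true for $z\in W$. Conversely, an assignment violating
$j\le n$ clauses satisfies all repeated clauses. Delete the $j$ variables with
$z^+$ and $z^-$ both true, and give each other variable $z$ the value of $z^+$.
This satisfies what remains of $\varphi$. If $j>n$, delete all variables.
\end{proof}

Through Lemma~\ref{lem:clause}, two known algorithms for \ASAT take the
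following form.

\begin{proposition}\label{prop:alg}
Let $\varphi$ have $n$ variables.
\begin{enumerate}[(i)]
\item One can decide whether $\opt(\varphi)\le k$ in time
$2^{\Oh(k)}n^{\Oh(1)}$~\cite{RO}.
\item A randomized polynomial-time algorithm finds a solution which, with
probability at least $99/100$, has size
$\Oh(\sqrt{\log n})\cdot\opt(\varphi)$~\cite{ACMM}.
\end{enumerate}
\end{proposition}

In Section~\ref{sec:rules} we pass from formulas to networks and give two
reduction rules. Section~\ref{sec:structure} analyzes the structure of optimal
flats, and Section~\ref{sec:mark} uses this structure to mark their boundaries.
The pieces are assembled in Section~\ref{sec:algorithm}.

\subsection{Reduction rules for networks}\label{sec:rules}

Let $X\ne\emptyset$ be a solution of $\varphi$, and let $U$ be the set of
remaining variables. By negating variables we may assume that the all-false
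assignment satisfies $\varphi-X$. The \emph{network of $(\varphi,X)$} has the
$2|X|$ literals of $X$ as its sources, and the positive literals of $U$ as its
other vertices. It has a pair $\{z,\neg z\}$ for every $z\in X$. In addition,
each clause contributes one arc or one pair.
\begin{itemize}
\item A clause $(a\vee u)$ with $u\in U$ contributes the arc from $\neg a$ to
$u$. Here $\neg a$ is a vertex, because $a$ cannot be a positive literal of $U$
as well.
\item Any other clause $(a\vee b)$ contributes the pair $\{\neg a,\neg b\}$.
\end{itemize}

\begin{lemma}\label{lem:network}
A minimum pair cut $Y$ of this network has size $|X|+\opt(\varphi)$, and
$X\cup(Y\cap U)$ contains a minimum solution of $\varphi$.
\end{lemma}
\begin{proof}
A pair cut $Y$ contains a literal of every variable in $X$. Let $W$ consist of
$Y\cap U$ and the variables of $X$ with both literals in $Y$, so that
$|W|=|Y|-|X|$. Assign the other variables so that a vertex is true exactly if
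it lies in $R(Y)$. Among these variables no arc leads from a true vertex to a
false one, and no pair has only true members. So $W$ is a solution.

Conversely, let $W$ be a solution and fix a satisfying assignment of
$\varphi-W$. Let $Y$ consist of $W\cap U$, both literals of each variable in
$W\cap X$, and the false literal of each variable in $X\setminus W$. Then
$|Y|=|X|+|W|$. Following arcs shows that all vertices in $R(Y)$ are true, so
$Y$ is a pair cut.
\end{proof}

The following rules apply to any network. The first assumes that a
representation is given.

\begin{rrule}\label{rule:pairs}
Order each pair $\{p,q\}$ arbitrarily and associate $a_p\otimes a_q$ with it.
Keep a subfamily of $\Pi$ whose tensors form a basis of the span of all these
tensors, and delete the other pairs.
\end{rrule}

\begin{rrule}\label{rule:arcs}
If a vertex $v$ has more than $r$ in-neighbors, compute a maximum family of
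disjoint paths in $D-v$ from $S$ to the in-neighbors of $v$. Let $B$ be the set
of their last vertices. Delete one arc $uv$ with $u\notin B$.
\end{rrule}

\begin{lemma}\label{lem:rules}
Neither rule changes the gammoid or the family of covering flats. After
Rule~\ref{rule:pairs} there are at most $r^2$ pairs, and after exhaustive
application of Rule~\ref{rule:arcs} there are at most $r|V|$ arcs.
\end{lemma}
\begin{proof}
The bounds are immediate. A flat $F$ intersects $\{p,q\}$ exactly if
$a_p\otimes a_q$ is mapped to zero in
$(\FF^r/\langle F\rangle)\otimes(\FF^r/\langle F\rangle)$. This condition is
linear in the tensor, which proves the statement for Rule~\ref{rule:pairs}.

Let $D'$ result from Rule~\ref{rule:arcs}, and let $F$ be a flat of the gammoid
of $D'$. By Lemma~\ref{lem:flat} it suffices to show that $F$ has the same
boundary in $D$ as in $D'$, for then no set has larger rank in $D$. If the
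boundaries differ, then $u\notin F$ and all other in-neighbors of $v$ lie in
$F$. In particular $B\subseteq F$. As $B$ is independent in $D'$, so is
$B\cup\{u\}$. Take $|B|+1$ disjoint paths from $S$ to this set. If one of them
contains $v$, stop it just before $v$. This contradicts the maximality of $B$.
\end{proof}

\subsection{Structure of optimal flats}\label{sec:structure}

Throughout this section the network has at most $r^2$ pairs, a representation
$(a_v)$ is given, and $F$ is a fixed optimal flat. Put
\[
\Delta:=\bigl\lceil\sqrt{r\ln r}\,\bigr\rceil,
\qquad s:=\bigl\lceil 8r^2\ln r/\Delta\bigr\rceil .
\]

\begin{definition}[Ends]
An \emph{end} is an ordered pair $\omega=(p,q)$ with $\{p,q\}\in\Pi$. We call
$p(\omega):=p$ its \emph{position} and $q(\omega):=q$ its \emph{partner}. The
set of ends is $\Omega$, and
$\Omega[T]:=\{\omega\in\Omega:p(\omega)\in T\}$.
\end{definition}

Thus $|\Omega|\le2r^2$. When we say that the positions, or the partners, of a
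set of ends are independent, we count them with multiplicity. Independence
\emph{modulo} a flat $C$ refers to the images of their vectors in
$\FF^r/\langle C\rangle$.

\begin{definition}[Core]
Fix a flat $C\subseteq F$ that maximizes $|\Omega[C]|-\Delta\rk(C)$, and call
it the \emph{core} of $F$. An end $\omega$ is \emph{exposed} if
$p(\omega)\notin F$ and $q(\omega)\notin C$. The set of exposed ends is $Q$.
\end{definition}

The core is used only in the analysis. We first show that a small sample spans
it.

\begin{lemma}\label{lem:dense}
Let $\Omega'$ be the set obtained by $s$ independent uniform draws from
$\Omega$, with $\Omega'=\emptyset$ if there are no ends. With probability at
least $1-r^{-3}$ there is a set $J_0\subseteq\Omega'$ whose positions form a
basis of $C$.
\end{lemma}
\begin{proof}
Let $C_i$ be the closure of those positions among the first $i$ draws that lie
in $C$, and put $d_i:=\rk(C)-\rk(C_i)$. The choice of $C$ gives
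$|\Omega[C\setminus C_i]|\ge\Delta d_i$. So the next draw decreases $d_i$ with
probability at least $\Delta d_i/(2r^2)$. It follows that
\[
\Pr[d_s>0]\le\mathbb{E}[d_s]\le r\Bigl(1-\frac{\Delta}{2r^2}\Bigr)^{s}
\le r^{-3}.\qedhere
\]
\end{proof}

Outside the core, the ends are sparse.

\begin{lemma}\label{lem:sparse}
The set $Q$ has a partition $Q_1,\dots,Q_\Delta$ such that the partners of each
$Q_i$ are independent modulo $C$.
\end{lemma}
\begin{proof}
Let $A:=\Omega[F\setminus C]$, and for $A'\subseteq A$ let $\rho_1(A')$ be the
rank modulo $C$ of the positions of $A'$. The closure $C'$ of $C$ and these
positions is a flat contained in $F$. By the choice of $C$,
\[
|A'|\le|\Omega[C'\setminus C]|\le\Delta(\rk(C')-\rk(C))=\Delta\rho_1(A').
\]
By Proposition~\ref{prop:edmonds}(i), $A$ can be partitioned into $\Delta$
sets whose positions are independent modulo $C$. If $(p,q)$ is exposed, then
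$q\in F$ because $F$ is covering, and so $(q,p)\in A$. Give $(p,q)$ the class
of $(q,p)$.
\end{proof}

The next lemma is the only step of the marking argument that uses the
optimality of $F$.

\begin{lemma}\label{lem:partners}
There is a set $J_1\subseteq\Omega[F\setminus C]$ of size $\rk(F)-\rk(C)$ whose
positions are independent modulo $C$ and whose partners are independent
modulo $C$.
\end{lemma}
\begin{proof}
Define $A$ and $\rho_1$ as in the previous proof, and let $\rho_2$ measure the
rank of the partners modulo $C$. For $A'\subseteq A$, let $F'$ be the closure
of $C$, the positions of $A'$, and the partners of $A\setminus A'$. A pair that
avoids $C$ has a member in $F\setminus C$. It therefore gives an end in $A$,
whose position or partner lies in $F'$. So $F'$ is covering, and
\[
\rk(F)\le\rk(F')\le\rk(C)+\rho_1(A')+\rho_2(A\setminus A').
\]
Now apply Proposition~\ref{prop:edmonds}(ii).
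\end{proof}

\subsection{Marking the boundary}\label{sec:mark}

Let $\eps$ be an indeterminate. A rational function in $\FF(\eps)$ is
\emph{regular} if it has no pole at $\eps=0$, and \emph{small} if in addition
it vanishes there. Sums of small functions are small, and so is the product of
a small and a regular function.

\begin{lemma}\label{lem:columns}
Given a matrix with $m$ rows whose entries are polynomials in $\eps$, listed by
their coefficients, one can find in polynomial time at most $m$ columns such
that every column is a linear combination of them with regular coefficients.
\end{lemma}
\begin{proof}
Restrict to a maximal linearly independent set of rows, and choose any basis
among the columns. Suppose that the expansion of some column has a coefficient
with a pole at zero. Exchange the corresponding basis column for this column.
Up to sign, the determinant of the basis is multiplied by that coefficient, so
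its order of vanishing at zero decreases. The determinant is always a nonzero
polynomial of polynomially bounded degree. Hence the process stops after
polynomially many exchanges, each of which requires only determinants of
univariate polynomial matrices.
\end{proof}

\begin{theorem}\label{thm:mark}
There is a randomized polynomial-time algorithm that, given a network with $r$
sources, outputs a set $Z$ of $\Oh(r^{5/2}\sqrt{\log r})$ vertices such that
$\Pr[\partial F\subseteq Z]\ge1-r^{-2}$ for every optimal flat $F$.
\end{theorem}
\begin{proof}
Let $n:=|V|$, and let $P$ be the least integer with
$(1+r+3nr^2)2^{-P}\le r^{-3}$.

\medskip\noindent\textbf{The algorithm.}
\begin{enumerate}
\item Compute a representation $(a_v)$ over a field $\FF$ by
Proposition~\ref{prop:rep}, and apply Rule~\ref{rule:pairs}. Draw $\Omega'$ as
in Lemma~\ref{lem:dense}.

\item Independently and uniformly choose $x_{uv}\in\FF$ for every arc $uv$, and
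$\gamma_\omega\in\FF^{\Delta+1}$ for every end $\omega$.

\item Let $E:=\FF^{\Omega'}\oplus(\FF^{\Delta+1}\otimes\FF^r)$. For
$\omega\in\Omega'$ let $e_\omega$ be the corresponding unit vector of the first
summand, and let $e_\omega:=0$ for all other ends. Define
\[
g_\omega:=e_\omega+\gamma_\omega\otimes a_{q(\omega)}\in E .
\]

\item For every vertex $v$ let $b_v:=\sum_{u:\,u\to v}x_{uv}a_u$. Extend the
scalars of $E$ to $\FF(\eps)$, and define vectors $h_v\in E$ by the linear
system
\begin{equation}\label{eq:h}
h_v=\sum_{\omega:\,p(\omega)=v}g_\omega+\eps\sum_{w:\,v\to w}x_{vw}h_w
\qquad(v\in V).
\end{equation}
Its determinant is $\delta:=\det(I-\eps M)$, where $M$ is the adjacency matrix
with entries $x_{vw}$. Since $\delta$ has constant term $1$, the system has a
unique solution. The entries of $\delta h_v$ are polynomials in $\eps$ of
degree less than $n$.

\item Apply Lemma~\ref{lem:columns} to the columns $b_v\otimes\delta h_v$ for
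$v\in V$. Let $Z_0$ be the set of vertices whose columns are selected, and
output $Z:=Z_0\cup S$.
\end{enumerate}
The running time is polynomial, and
\[
|Z|\le r+r\bigl(s+(\Delta+1)r\bigr)=\Oh(r^{5/2}\sqrt{\log r}).
\]

\noindent\textbf{Analysis.}
Fix an optimal flat $F$. Assume that the representation is correct. By
Lemma~\ref{lem:rules} the flat $F$ is still optimal after
Rule~\ref{rule:pairs}. Take $C$, $Q_1,\dots,Q_\Delta$ and $J_1$ from
Section~\ref{sec:structure}, and assume that $\Omega'$ contains a set $J_0$ as
in Lemma~\ref{lem:dense}. The positions of $J:=J_0\cup J_1$ are distinct and
form a basis of $F$. The sets $J_0$, $J_1$ and $Q$ are disjoint, because their
positions lie in $C$, $F\setminus C$ and $V\setminus F$, respectively. Let
\[
L:=\operatorname{span}\{e_\omega:\omega\notin J_0\}\oplus
\bigl(\FF^{\Delta+1}\otimes\langle C\rangle\bigr)\subseteq E,
\]
again with scalars extended to $\FF(\eps)$. None of these objects depends on
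$x$ or $\gamma$.

\begin{claim}\label{claim:indep}
With probability at least $1-3nr^2/|\FF|$ over $x$ and $\gamma$, the vectors
$h_y$ for $y\in\partial F$ together with the vectors $g_\omega$ for
$\omega\in Q$ are linearly independent modulo $L$.
\end{claim}
\begin{proof}
We first exhibit one choice for which they are independent. Let
$\gamma_\omega$ be the $i$th unit vector for $\omega\in Q_i$, the
$(\Delta+1)$st unit vector for $\omega\in J_1$, and zero for all other ends. We
have
\[
E/L\;\cong\;\FF^{J_0}\oplus
\bigl(\FF^{\Delta+1}\otimes(\FF^r/\langle C\rangle)\bigr).
\]
By Lemmas~\ref{lem:sparse} and~\ref{lem:partners}, the vectors $g_\omega$ with
$\omega\in J\cup Q$ are therefore independent modulo $L$. All other vectors
$g_\omega$ lie in $L$.

Lemma~\ref{lem:flat} gives disjoint paths in $D[F]$ from $\partial F$ onto the
positions of $J$. Say that the path from $y$ has $\ell_y$ arcs and ends at
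$p(\omega_y)$, where $\omega_y\in J$. Let $x$ be one on the arcs of these paths
and zero elsewhere. The path from $y$ contains no position of $Q$, and no
position of $J$ except its last vertex. So~\eqref{eq:h} gives
$h_y\equiv\eps^{\ell_y}g_{\omega_y}$ modulo $L$, which proves independence for
this choice.

Now regard $x$ and $\gamma$ as variables. There are at most $r+2r^2\le3r^2$
vectors $\delta h_y$ and $g_\omega$ in question. Their coordinates in $E/L$ are
polynomials of degree at most $n$ in $(x,\gamma)$, with coefficients in
$\FF(\eps)$. We have shown that some minor using all these vectors is a nonzero
polynomial. Its degree is at most $3nr^2$, so the claim follows from the
Schwartz--Zippel lemma.
\end{proof}

Every $v\in\partial F\setminus S$ has an in-neighbor $u$ with
$a_u\notin\langle F\rangle$. Given the other coefficients, at most one value of
$x_{uv}$ puts $b_v$ in $\langle F\rangle$. Hence with probability at least
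$1-r/|\FF|$,
\begin{equation}\label{eq:b}
b_v\notin\langle F\rangle\qquad\text{for all }v\in\partial F\setminus S .
\end{equation}

\begin{claim}\label{claim:marked}
If the conclusion of Claim~\ref{claim:indep} and~\eqref{eq:b} hold, then
$\partial F\setminus S\subseteq Z_0$.
\end{claim}
\begin{proof}
Let $v\in\partial F\setminus S$. By~\eqref{eq:b} there is a linear form
$\lambda\colon\FF^r\to\FF$ that vanishes on $\langle F\rangle$ and has
$\lambda(b_v)=1$. By Claim~\ref{claim:indep} there is an $\FF(\eps)$-linear
form $\mu$ on $E$ with $\mu(h_v)=1$ that vanishes on $L$, on $h_y$ for
$y\in\partial F\setminus\{v\}$, and on $g_\omega$ for $\omega\in Q$. We show
that $\lambda(b_z)\mu(h_z)$ is small for every $z\ne v$.
\begin{itemize}
\item If $z\in F\setminus\partial F$, then all in-neighbors of $z$ lie in $F$,
so $\lambda(b_z)=0$.

\item If $z\in\partial F\setminus\{v\}$, then $\mu(h_z)=0$.

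\item It remains to treat $R:=V\setminus F$. Consider an end $\omega$ with
position in $R$. Either it is exposed, or its partner lies in $C$. In the
second case $g_\omega\in L$, since $\omega\notin J_0$. So $\mu(g_\omega)=0$ in
both cases. All out-neighbors of a vertex in $R$ lie in $R\cup\partial F$.
Applying $\mu$ to~\eqref{eq:h} therefore gives
\[
\mu(h_z)=\eps M_{zv}+\eps\sum_{w\in R}M_{zw}\,\mu(h_w)\qquad(z\in R).
\]
The matrix $I-\eps M_{R,R}$ has a determinant with constant term $1$, so its
inverse has regular entries. Hence $\mu(h_z)$ is small for every $z\in R$,
while $\lambda(b_z)\in\FF$.
\end{itemize}
By the choice of $Z_0$ we can write
$b_v\otimes h_v=\sum_{z\in Z_0}c_z\,b_z\otimes h_z$ with regular coefficients
$c_z$. Applying $\lambda\otimes\mu$ gives
$1=\sum_{z\in Z_0}c_z\lambda(b_z)\mu(h_z)$. If $v\notin Z_0$ then the
right-hand side is small, a contradiction.
\end{proof}

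The total probability that one of our assumptions fails is at most
$r^{-3}+(1+r+3nr^2)2^{-P}\le2r^{-3}\le r^{-2}$. This proves
Theorem~\ref{thm:mark}.
\end{proof}

\subsection{The kernelization algorithm}\label{sec:algorithm}

\begin{theorem}\label{thm:kernel}
\VD has a randomized kernel with $\Oh(k^{5/2}\log^{7/4}k)$ variables and
$\Oh(k^{7/2}\log^{9/4}k)$ clauses. The parameter does not increase.
\end{theorem}
\begin{proof}
Let $\varphi$ have $n$ variables. Whenever we determine the answer, we output a
trivial instance with that answer. If $k\le100$ or $n\ge2^k$, then
Proposition~\ref{prop:alg}(i) solves the instance in polynomial time. Otherwise
we perform the following round twice.
\begin{enumerate}
\item Compute a solution $X$ by Proposition~\ref{prop:alg}(ii). Answer
\textsc{yes} if $|X|\le k$, and \textsc{no} if $|X|$ exceeds $k$ times the
approximation ratio.
\item Apply Theorem~\ref{thm:mark} to the network of $(\varphi,X)$, which has
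$r=2|X|>200$ sources. Let $Z$ be the output.
\item Replace $\varphi$ by the formula of Lemma~\ref{lem:elim} for
$K:=X\cup(Z\cap U)$.
\end{enumerate}
With probability at least $1-r^{-2}$ the set $Z$ contains the boundary of an
optimal flat. Then $K$ contains a minimum solution, by
Observation~\ref{obs:flat} and Lemma~\ref{lem:network}, and the round preserves
$\opt(\varphi)$.

In the first round $\log n<k$. So $r=\Oh(k^{3/2})$, and $k^{\Oh(1)}$ variables
remain. In the second round we therefore have $r=\Oh(k\sqrt{\log k})$, and the
number of remaining variables is
\[
N=\Oh(r^{5/2}\sqrt{\log r})=\Oh(k^{5/2}\log^{7/4}k).
\]

The second set $X$ is still a solution of the resulting formula. Build its
network once more, compute a representation with error probability at most
$1/100$, and apply both reduction rules exhaustively. Delete the clauses whose
arcs or pairs were deleted. The network of the new formula is the reduced
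network with the pairs $\{z,\neg z\}$ restored, so it still has the same
gammoid and covering flats. By Observation~\ref{obs:flat} and
Lemma~\ref{lem:network} the optimum is unchanged. At most
$rN+r^2=\Oh(k^{7/2}\log^{9/4}k)$ clauses remain. The total error probability is
at most $3/100+2\cdot200^{-2}<1/10$.
\end{proof}

Together with Lemma~\ref{lem:clause} this gives the result for clause deletion.

\begin{corollary}\label{cor:asat}
\ASAT has a randomized kernel with $\Oh(k^{5/2}\log^{7/4}k)$ variables.
\end{corollary}

For \VC we use the known correspondence with formulas~\cite{RRS,KW}, keeping
track of the sizes.

\begin{corollary}\label{cor:vc}
\LPVC has a randomized kernel with $\Oh(t^{5/2}\log^{7/4}t)$ vertices and
$\Oh(t^{7/2}\log^{9/4}t)$ edges.
\end{corollary}
\begin{proof}
Compute an optimal half-integral solution of the relaxation. Delete the
vertices of value $0$ or $1$, and decrease $k$ by the number of the latter. By
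the Nemhauser--Trotter theorem~\cite{NT} this gives an equivalent instance
$(G,k)$ with the same $t$, in which $\lp(G)=n/2$ for $n:=|V(G)|$.

Every independent set $I$ now has at least $|I|$ neighbors. Otherwise the
values $0$ on $I$, $1$ on its neighbors and $1/2$ elsewhere would sum to less
than $n/2$. By Hall's theorem the size $\nu$ of a maximum matching is at least
the independence number $\alpha(G)$. We may thus answer \textsc{no} if
$\nu<n-k$ or $\nu>k$. In the remaining case $\kappa:=k-\nu$ satisfies
$0\le\kappa\le2k-n=2t$.

Fix a maximum matching. For each matching edge $uv$ create a variable with the
two literals $\ell_u$ and $\ell_v$. For each unmatched vertex $w$ create a
variable $\ell_w$ and the clause $(\ell_w)$. For each edge $uv$ outside the
matching add the clause $(\neg\ell_u\vee\neg\ell_v)$. A set $W$ is a solution
of this formula $\varphi$ exactly if $G$ has an independent set containing one
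vertex for every variable outside $W$. There are $n-\nu$ variables, so
$\alpha(G)=n-\nu-\opt(\varphi)$. Hence $\vc(G)\le k$ if and only if
$\opt(\varphi)\le\kappa$.

Apply Theorem~\ref{thm:kernel} to obtain $(\varphi',\kappa')$ with $N$
variables. Let the vertices of $G'$ be the literals $a$ for which $(\neg a)$ is
not a clause of $\varphi'$. Join complementary literals, and join $a$ and $b$
for each clause $(\neg a\vee\neg b)$. As before,
$\alpha(G')=N-\opt(\varphi')$. We output $(G',k')$ with
$k':=|V(G')|-N+\kappa'$, or a trivial \textsc{no}-instance if $k'<\lp(G')$. The
edges between complementary literals form a matching of size at least
$|V(G')|-N$, so the new parameter is at most $\kappa'\le2t$. The graph has at
most $2N$ vertices, and at most one edge for each variable and each clause of
$\varphi'$.
\end{proof}

\section{No Subcubic Marking for Minimal Solutions}\label{sec:lower}

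In this section we show that Theorem~\ref{thm:mark} cannot be improved beyond a
quadratic bound, and that its restriction to flats of minimum rank is
necessary.

\begin{theorem}\label{thm:lower}
For every $m\ge1$ there are networks with at most $4m$ sources that have the
following respective properties. Here $Z$ is any random set of vertices.
\begin{enumerate}[(i)]
\item If $\Pr[\partial F\subseteq Z]\ge1/2$ for every optimal flat $F$, then
$\mathbb{E}|Z|\ge m^2/2$.
\item If $\Pr[\partial F\subseteq Z]\ge1/2$ for every inclusion-minimal
covering flat $F$, then $\mathbb{E}|Z|\ge m^3/2$.
\end{enumerate}
\end{theorem}
\begin{proof}
Both networks have sources $s_1,\dots,s_m$ and $u_1,\dots,u_m$, and some
isolated sources. For every $g$ in an index set $\Gamma$ and every $i\in[m]$
there is a path $s_i\to v_{g,i,1}\to\dots\to v_{g,i,m}$. We also add all arcs
$u_j\to v_{g,i,j}$. For $g\in\Gamma$, $j\in[m]$ and a set $T$ of isolated
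sources, define
\[
F(g,j,T):=T\cup\{u_l:l>j\}\cup\{v_{g,i,l}:i\in[m],\ l\ge j\}.
\]
Its boundary is $Y=T\cup\{u_l:l>j\}\cup\{v_{g,i,j}:i\in[m]\}$.

This set is a flat, because $Y\cup\{w\}$ is independent for every $w$ outside
it. Indeed, if $w$ is a source other than $s_1,\dots,s_m$, link each
$v_{g,i,j}$ to $s_i$. Otherwise $w$ lies on one of the paths starting at some
$s_i$. Link $w$ to $s_i$ along this path, and link $v_{g,i,j}$ to $u_j$
instead.

(i) Take $\Gamma=\{1\}$ and isolated sources $f_1,\dots,f_m$. The pairs are the
singletons $\{v_{1,i,m}\}$ and the sets $\{f_j,u_j\}$. Any choice of one member
from each pair is an independent set of size $2m$. So the covering flats
$F(1,j,\{f_1,\dots,f_j\})$, which have rank $2m$, are optimal. Their boundaries
together contain all $m^2$ vertices $v_{1,i,j}$.

(ii) Take $\Gamma=[m]$ and isolated sources $c_1,\dots,c_m,f_1,\dots,f_m$. The
pairs are $\{c_g,v_{g,i,m}\}$ for all $g,i$, $\{f_j,u_l\}$ for $j<l$,
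$\{c_g,c_{g'}\}$ for $g\ne g'$, and $\{f_j,f_{j'}\}$ for $j\ne j'$. Given $g$
and $j$, let $T$ consist of all isolated sources except $c_g$ and $f_j$. Then
$F:=F(g,j,T)$ is covering. A covering flat contained in $F$ avoids $c_g$ and
$f_j$. It therefore contains $T$, all $u_l$ with $l>j$, and all $v_{g,i,m}$.
These vertices form a basis of $F$, so $F$ is inclusion-minimal. The boundaries
of these flats together contain all $m^3$ vertices $v_{g,i,j}$.

In both cases each of the listed vertices belongs to $Z$ with probability at
least $1/2$.
\end{proof}

\section{Conclusion}

We have shown that \VC can be reduced to $\Ot(t^{5/2})$ vertices, where $t$ is
the excess over the linear programming bound, and that \ASAT can be reduced to
$\Ot(k^{5/2})$ variables. We have not determined the optimal exponent. The
kernel for \LPVC can be encoded in $\Ot(t^{7/2})$ bits, whereas the lower bound
of Dell and van Melkebeek~\cite{DvM} only excludes $\Oh(t^{2-\eta})$ bits. For
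the marking problem the best exponent lies between $2$ and $5/2$. A quadratic
bound would require a cheaper way to neutralize the exposed ends, which account
for the factor $\Delta$ in our construction.

\medskip\noindent\textbf{Derandomization.}
The methods of Koana and Kumabe~\cite{KK} may be able to replace the random
field elements. The sample $\Omega'$ is a separate obstacle, since
Lemma~\ref{lem:dense} applies to each optimal flat individually and not to all
of them at once. We do not know whether there is a deterministic kernel with a
subcubic number of vertices.

\medskip\noindent\textbf{Other parameterizations.}
Kratsch's kernel~\cite{Kratsch} for the excess over $2\lp(G)-\nu$, with $\nu$
the matching number, ends with a reduction to \VC above the matching number.
Corollary~\ref{cor:vc} can be used for that last step. His reduction involves
triples of vertices rather than pairs, and it would be interesting to see
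whether a version of Theorem~\ref{thm:mark} for triples leads to a direct and
much smaller kernel.

\end{document}
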